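\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introseq}{Theorem~\ref{thm:sequential}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbf{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\td}{\widetilde}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\STrop}{S_{\Trop}}
\newcommand{\multone}{\Trop(X)_{m_{\Trop}=1}}
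\newcommand{\barN}[1]{\overline{N}{}_\R^{#1}}

\title[Continuity of the section of tropicalization]{A short proof of the continuity of the section of tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14G22, 14T05}

\begin{document}

\begin{abstract}
Gubler, Rabinoff and Werner proved that the canonical section of the tropicalization map is continuous on the multiplicity-one locus when a subscheme of a toric variety meets every torus orbit properly or not at all. We give a short proof over an arbitrary non-Archimedean field. It rests on the semicontinuity of one integer on each affine toric chart, namely the number of invertible characters on which a point induces a Gauss norm. The same argument gives their polyhedral criteria for limit points of the tropical skeleton and for continuity of the section.
\end{abstract}

\maketitle

\section{Introduction}

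Fix a complete non-Archimedean field $K$; the trivial absolute value is allowed. For a closed subscheme $X$ of a toric variety over $K$, the tropicalization map is a proper surjection from the Berkovich space $X^\an$ onto the tropical variety $\Trop(X)$. A continuous section of this map places the polyhedral object inside the analytic one. Such sections were studied by Baker, Payne and Rabinoff \cite{BPR} for curves, by Cueto, H\"abich and Werner \cite{CHW} for the Grassmannian of planes, and by Draisma and Postinghel \cite{DP} in the presence of torus actions.

For a subvariety of a torus, Gubler, Rabinoff and Werner \cite{GRW16} constructed a continuous section $s_X$ on the locus $\multone$ of tropical multiplicity one. Its value at $\omega$ is the Shilov boundary point of the fiber over $\omega$. In \cite{GRW} they passed to a toric variety $Y_\Delta$ with dense torus $T$ and orbits $O(\sigma)$, $\sigma\in\Delta$. There $s_X$ is defined orbit by orbit, and it takes values in the \emph{tropical skeleton} $\STrop(X)$, the union of the Shilov boundaries of all fibers. They found that $s_X$ can jump between orbits, and they proved that proper intersection prevents this \cite[Corollary~7.7, Theorem~8.15]{GRW}.

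\begin{intromain}
Let $X\subset Y_\Delta$ be a closed subscheme in which $X\cap T$ is dense and of pure dimension $d$. If every nonempty intersection $X\cap O(\sigma)$ has dimension $d-\dim(\sigma)$, then $\STrop(X)$ is closed in $X^\an$ and $s_X\colon\multone\to X^\an$ is continuous.
\end{intromain}

The only proof known to us is the original one. It translates the hypothesis into a condition on recession cones and attaches ``relevant'' polyhedra to Shilov boundary points. For each such polyhedron it builds a morphism to an auxiliary toric variety, and compares $\STrop(X)$ with the preimage of the skeleton of that variety.

We replace these steps by a count of transcendence degrees. The characters in $\sigma^\perp$ are units on the whole affine chart $Y_\sigma$. For $\xi\in Y_\sigma^\an$, let $r_\sigma(\xi)$ be the largest number of them on which $\xi$ induces a Gauss norm. This rank has three properties.
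\begin{enumerate}
\item[(a)] It is upper semicontinuous on $Y_\sigma^\an$.
\item[(b)] For $\tau\prec\sigma$ one has $r_\sigma+\dim(\sigma)\geq r_\tau+\dim(\tau)$ on $Y_\tau^\an$.
\item[(c)] If $X\cap O(\sigma)$ has pure dimension $e$, then its tropical skeleton is the locus where $r_\sigma\geq e$.
\end{enumerate}
In the situation of the theorem, (c) and (b) give $r_\sigma\geq d-\dim(\sigma)$ on $\STrop(X)\cap Y_\sigma^\an$. By (a) this inequality persists at limit points in $O(\sigma)^\an$, and by (c) these lie in $\STrop(X)$. So the skeleton is closed, and continuity follows from properness of the tropicalization map.

In \S\ref{sec:background} we fix notation and state the classical facts that we use. No result of \cite{GRW16} or \cite{GRW} is assumed. Properties (a) and (b) are proved in \S\ref{sec:rank}. In \S\ref{sec:skeleton} we prove (c) and construct $s_X$, and in \S\ref{sec:proper} we deduce Theorem~\ref{thm:main}.

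Section~\ref{sec:limit} is not needed for that theorem. It shows that the same argument yields the general polyhedral criteria \cite[Theorems~6.1, 6.3, 8.12 and~8.14]{GRW}, the last of which Kutler \cite{Kut} applied to hypertoric varieties. Some of the original hypotheses play no role. For instance, the following statement does not ask $P$ to have maximal dimension at the points $\omega_i$.

\begin{introseq}
Let $X\subset Y_\Delta$ be a closed subscheme, let $P\subset\Trop(X)\cap N_\R$ be a polyhedron, and let $\omega_i\in P$ be points of multiplicity one tending to a point $\omega\in\Trop(X)\cap N_\R(\sigma)$ of multiplicity one. If the dimension of the projection of $P$ to $N_\R(\sigma)$ is the local dimension of $\Trop(X)\cap N_\R(\sigma)$ at $\omega$, then $s_X(\omega_i)\to s_X(\omega)$.
\end{introseq}

We do not discuss the separate results of \cite[\S9]{GRW} on sch\"on subvarieties.

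\subsection{Relation to earlier work}
On a single torus the rank is a known invariant. It is a transcendence degree in Temkin's graded residue field \cite{Tem}. Ducros \cite{Duc} showed that it controls local tropicalizations, and it is used in this way by Chambert-Loir and Ducros \cite{CLD}. The closest work is that of Gubler, Jell and Rabinoff \cite[\S3]{GJR}. For a morphism to a torus over a non-trivially valued field, they define the tropical skeleton through graded reductions, prove that it is closed, and identify it with the skeleton considered here. Thus (a) and (c) are essentially known, and we prove them in order to be self-contained over every $K$. The passage from a closed image to a continuous section is taken from \cite[Theorem~10.6]{GRW16}. Our contribution is to use the rank of the sublattice $\sigma^\perp\cap M$ on all of $Y_\sigma^\an$, and to compare different orbits by~(b).

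\section{Analytic spaces and tropicalizations}\label{sec:background}

\subsection{General notation}
Valued extension fields are complete. For such a field $H$ we write $H^\circ$ for the valuation ring and $\td H$ for the residue field. We fix an algebraically closed valued extension $F$ of $K$ with $|F^\times|=\R_{>0}$. For any valued extension $K'$ of $K$, the structural map $X_{K'}^\an\to X^\an$ is surjective and is denoted by $\pi$. The completed residue field at $\xi\in X^\an$ is $\sH(\xi)$, and the \emph{support} of $\xi$ is its image in the scheme $X$.

\subsection{Affinoid spaces}
We use the following standard facts.
\begin{enumerate}
\item[(A1)] An affinoid space $V$ has a smallest closed subset $B(V)$ on which $|f|$ attains its maximum for every analytic function $f$. This \emph{Shilov boundary} is finite \cite[Corollary~2.4.5]{Ber}.
\item[(A2)] If $C$ is a scheme of finite type and pure dimension $e$, then every nonempty affinoid domain in $C^\an$ has pure dimension $e$ \cite[\S2.3]{Ber}, \cite[Lemma~A.1.2]{Con}.
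\item[(A3)] Let $V$ be strictly $F$-affinoid of pure dimension $e$. The points of $B(V)$ reduce to the generic points of the canonical reduction $\td V$ \cite[Proposition~2.4.4]{Ber}. A closed immersion $V\to U$ of strictly affinoid spaces induces a finite morphism $\td V\to\td U$ \cite[6.3.5/1]{BGR}. Moreover $\td V$ has pure dimension $e$, because reduction preserves dimension and the principal open subsets of $\td V$ are reductions of affinoid domains in $V$ \cite[\S6.3.4, 7.2.6/3]{BGR}.
\item[(A4)] Every residue class modulo an ideal of a Tate algebra over $F$ contains an element of smallest Gauss norm \cite[\S5.2.7]{BGR}.
\end{enumerate}

\subsection{Toric varieties}\label{par:toric}
Let $M$ and $N$ be dual lattices, let $T=\Spec K[M]$, and let $\Delta$ be a pointed rational fan in $N_\R$. For $\sigma\in\Delta$ put
\[ M(\sigma)=\sigma^\perp\cap M,\qquad O(\sigma)=\Spec K[M(\sigma)],\qquad N_\R(\sigma)=N_\R/\langle\sigma\rangle. \]
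The open chart $Y_\sigma=\Spec K[\sigma^\vee\cap M]$ of $Y_\Delta$ is the union of the orbits $O(\tau)$ for the faces $\tau\prec\sigma$. For such $\tau$ we write $\pi_\sigma\colon N_\R(\tau)\to N_\R(\sigma)$ for the projection. The characters $\chi^u$ with $u\in M(\sigma)$ are units on $Y_\sigma$, and they restrict to the characters of the torus $O(\sigma)$. Splitting off the sublattice $N\cap\langle\sigma\rangle$ gives $Y_\sigma\cong Y'\times O(\sigma)$, where $Y'$ is a toric variety of dimension $\dim(\sigma)$. The orbit $O(\sigma)$ is the fiber over the fixed point of $Y'$.

The tropicalization map $\trop\colon Y_\Delta^\an\to\barN\Delta=\bigsqcup_\sigma N_\R(\sigma)$ is given on $O(\sigma)^\an$ by $\langle u,\trop(\xi)\rangle=-\log|\chi^u(\xi)|$. It is continuous and proper with locally compact Hausdorff target \cite{Pay}, so it is a closed map. The same holds for its restriction $Y_\sigma^\an\to\barN\sigma$ over the open chart $\barN\sigma$. For a closed subscheme $X\subset Y_\Delta$ we put
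\[ \Trop(X)=\trop(X^\an),\qquad X_\omega=X^\an\cap\trop^{-1}(\omega). \]
If $\omega\in N_\R(\sigma)$, then $X_\omega$ is an affinoid domain in $(X\cap O(\sigma))^\an$. The \emph{tropical skeleton} is $\STrop(X)=\bigcup_\omega B(X_\omega)$.

\subsection{Initial degenerations}\label{par:initial}
Let $X\subset T$ be a closed subscheme and let $\omega\in\Trop(X)$. For a subscheme of $Y_\Delta$ and $\omega\in N_\R(\sigma)$, the notions in this subsection refer to $X\cap O(\sigma)$ in the torus $O(\sigma)$.

Let $K'$ be a non-trivially valued extension of $K$ with a point $a\in T(K')$ such that $\trop(a)=\omega$. One can always take $K'=F$. The rescaled characters $\chi^u/\chi^u(a)$ identify the fiber $(T_{K'})_\omega$ with the spectrum of $K'\langle M\rangle$, whose canonical reduction is $T_{\td K'}$. Let $A$ be the image of $K'^\circ\langle M\rangle$ in the affinoid algebra of $(X_{K'})_\omega$. The \emph{initial degeneration} is
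\[ \inn_\omega(X_{K'})=\Spec(A\otimes_{K'^\circ}\td K')\subset T_{\td K'}. \]
The point $\omega$ has \emph{multiplicity one} if $\inn_\omega(X_F)$ is irreducible and generically reduced. This does not depend on the choice of $F$ \cite[\S13]{Gub}.

A point $\xi'\in(X_{K'})_\omega$ induces a homomorphism from $A\otimes\td K'$ to the residue field of $\sH(\xi')$. Its kernel is a point $\red(\xi')$, and we write
\[ Z(\xi')\subset\inn_\omega(X_{K'}) \]
for the integral closed subscheme with this generic point. Another choice of $a$ only translates these subschemes.

By the Bieri--Groves theorem \cite{BG}, the tropicalization of an irreducible closed subscheme of a torus is a finite union of polyhedra of the same dimension as the subscheme. By \cite[Proposition~10.15]{Gub}, the local cone of $\Trop(X)$ at $\omega$ is
\begin{equation}\label{eq:cone}
\LC_\omega(\Trop(X))=\Trop(\inn_\omega(X_F)),
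\end{equation}
where residue fields carry the trivial valuation. Let $d(\omega)$ be the dimension of this cone. With $C$ running over the irreducible components of $X$, these two results and (A2) give
\begin{equation}\label{eq:dims}
\begin{aligned}
d(\omega)&=\dim\inn_\omega(X_F)=\max\{\dim C\mid C_\omega\neq\emptyset\},\\
\dim_\xi(X_\omega)&=\max\{\dim C\mid\xi\in C_\omega\}\qquad(\xi\in X_\omega).
\end{aligned}
\end{equation}

\section{The rank of characters at a point}\label{sec:rank}

In this section we define the rank and prove properties (a) and (b) of the introduction.

\begin{defn}
Let $\xi\in Y_\sigma^\an$. Characters $t_1,\dots,t_r$ from $M(\sigma)$ are \emph{independent at $\xi$} if
\begin{equation}\label{eq:gauss}
\Big|\sum_I a_It^I(\xi)\Big|=\max_I|a_It^I(\xi)|
\end{equation}
for all finite families $(a_I)$ in $K$ indexed by $I\in\mathbf{Z}_{\geq0}^r$. The \emph{rank} $r_\sigma(\xi)$ is the largest $r$ for which such characters exist. If $\xi\in O(\sigma)^\an$, we write $r(\xi)=r_\sigma(\xi)$.
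\end{defn}

\begin{prop}\label{prop:rank}
Let $\tau\prec\sigma$ be cones of $\Delta$.
\begin{enumerate}
\item For every $e$, the set $\{r_\sigma\geq e\}$ is closed in $Y_\sigma^\an$.
\item On $Y_\tau^\an$ we have $r_\sigma+\dim(\sigma)\geq r_\tau+\dim(\tau)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first recall why the rank is a transcendence degree; compare \cite[0.13]{Duc}. For a valued field $H$ let
\[ \gr H=\bigoplus_{s>0}\{z\in H\mid |z|\leq s\}/\{z\in H\mid |z|<s\}. \]
Each $z\in H^\times$ has a nonzero class $\gr(z)$ in degree $|z|$, and $\gr(zz')=\gr(z)\gr(z')$. Looking at terms of top degree, we see that $\gr H$ is an integral domain.

Equality \eqref{eq:gauss} fails exactly when the terms of largest absolute value cancel in $\gr\sH(\xi)$. This gives a nontrivial polynomial relation over $\gr K$ among the elements $\gr(t_j(\xi))$. Conversely, every nontrivial relation has a nontrivial homogeneous component, and lifting its coefficients to $K$ violates \eqref{eq:gauss}. So the $t_j$ are independent at $\xi$ if and only if the $\gr(t_j(\xi))$ are algebraically independent in the ordinary field extension $\Frac(\gr\sH(\xi))/\Frac(\gr K)$.

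Now fix a basis $x_1,\dots,x_m$ of the group of characters from $M(\sigma)$. As $\gr$ is multiplicative, $r_\sigma(\xi)$ is the transcendence degree of the subextension generated by the $\gr(x_j(\xi))$. Hence $r_\sigma(\xi)\geq e$ if and only if some $e$ of the $x_j$ are independent at $\xi$. For each of the finitely many choices this is a closed condition, because both sides of \eqref{eq:gauss} are continuous in $\xi$. This proves (1).

A basis of $M(\sigma)$ extends to a basis of $M(\tau)$ by adding $\dim(\sigma)-\dim(\tau)$ elements. Each of them raises the transcendence degree by at most one, which proves (2).
\end{proof}

We will also need the following two bounds.

\begin{lem}\label{lem:bounds}
Let $\xi\in T^\an$.
\begin{enumerate}
\item The closure of the support of $\xi$ has dimension at least $r(\xi)$.
\item Let $\xi'\in T_{K'}^\an$ lie over $\xi$, with $K'$ as in \S\ref{par:initial}. Characters which are algebraically independent on $Z(\xi')$ are independent at $\xi$. In particular, $r(\xi)\geq\dim Z(\xi')$.
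\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:gauss}, independent characters have algebraically independent values over $K$. This gives (1). For (2), rewrite a nonzero polynomial $\sum a_It^I$ in the rescaled characters $t_j/t_j(a)$ and divide by a coefficient of largest absolute value. The reduction of the result does not vanish at $\red(\xi')$. So the result has absolute value $1$ at $\xi'$, which is \eqref{eq:gauss}.
\end{proof}

\section{The tropical skeleton and the section}\label{sec:skeleton}

Here we describe Shilov boundary points by their rank. The statements concern one orbit at a time, so throughout this section $X$ is a closed subscheme of $T$ and $\omega\in\Trop(X)$.

\begin{prop}\label{prop:shilov.rank}
Every $\xi\in B(X_\omega)$ has a preimage $\xi'\in(X_F)_\omega$ such that
\[ r(\xi)=\dim Z(\xi')=\dim_\xi(X_\omega). \]
\end{prop}

\begin{proof}
As $C$ runs over the irreducible components of $X$, the images of the spaces $(C_F)_\omega$ cover $X_\omega$. Every function on $X_\omega$ therefore attains its maximum on the finite set $\bigcup_C\pi(B((C_F)_\omega))$. By (A1), $\xi=\pi(\xi')$ for some $C$ and some Shilov boundary point $\xi'$ of $V=(C_F)_\omega$.

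By (A2) and (A3), $\xi'$ reduces to the generic point of a component of $\td V$ of dimension $\dim C$, and $\td V\to T_{\td F}$ is finite. Hence $\dim Z(\xi')=\dim C$. Lemma~\ref{lem:bounds} now shows that $r(\xi)=\dim C$ and that the support of $\xi$ is the generic point of $C$. So $\xi$ lies on no other component, and $\dim_\xi(X_\omega)=\dim C$.
\end{proof}

\begin{prop}\label{prop:rank.shilov}
If $\xi\in X_\omega$ satisfies $r(\xi)\geq d(\omega)$, then $\xi\in B(X_\omega)$ and $\dim_\xi(X_\omega)=d(\omega)$.
\end{prop}

\begin{proof}
Put $d=d(\omega)$ and $B=B(X_\omega)$. The second claim follows from Lemma~\ref{lem:bounds}(1) and \eqref{eq:dims}. For the first, it suffices to find a function which is larger at $\xi$ than at every point of the finite set $B\setminus\{\xi\}$.

Let $t=(t_1,\dots,t_d)$ be characters independent at $\xi$, and let $E\subset X_\omega$ be the set of all points at which they are independent. Each $|t_j|$ is constant on $X_\omega$. Hence $|p(\eta)|\leq|p(\xi)|$ for $p\in K[t]$ and $\eta\in X_\omega$, with equality for all $p$ exactly when $\eta\in E$.

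The points of $E$ extend to seminorms on $R=K[M]\otimes_{K[t]}K(t)$, all inducing the same absolute value on $K(t)$. By \eqref{eq:dims}, the residue fields of their supports have transcendence degree at most $d$ over $K$, so they are algebraic over $K(t)$. Thus the kernels of these seminorms are maximal ideals of $R$. Distinct points of $E$ with the same kernel give inequivalent non-trivial absolute values, being distinct extensions of one absolute value to an algebraic extension. By weak approximation and the Chinese remainder theorem, there is $h\in R$ with $h(\xi)\neq0$ and
\[ |h(\eta)|<|h(\xi)|\qquad\text{for all }\eta\in(B\cap E)\setminus\{\xi\}. \]
Clearing a denominator from $K[t]$ preserves these inequalities, so we may take $h\in K[M]$.

For each $\eta\in B\setminus E$ choose $p_\eta\in K[t]$ with $|p_\eta(\eta)|<|p_\eta(\xi)|$, and let $p$ be the product of the $p_\eta$. For large $n$, the function $hp^n$ has the required property.
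\end{proof}

The uniqueness in the next statement comes from the classical fact that a norm with integral reduction is multiplicative; compare \cite[Lemma~10.3]{GRW16}.

\begin{prop}\label{prop:mult.one}
If $\omega$ has multiplicity one, then exactly one point $\xi\in X_\omega$ satisfies $r(\xi)\geq d(\omega)$. It has a preimage $\xi'\in(X_F)_\omega$ which reduces to the generic point of $\inn_\omega(X_F)$.
\end{prop}

\begin{proof}
For existence, apply Proposition~\ref{prop:shilov.rank} to a component $C$ of dimension $d(\omega)$ with $C_\omega\neq\emptyset$. By Propositions~\ref{prop:rank.shilov} and~\ref{prop:shilov.rank}, any $\xi$ with $r(\xi)\geq d(\omega)$ has a preimage $\xi'$ with $\dim Z(\xi')=d(\omega)$. Since $\inn_\omega(X_F)$ is irreducible of dimension $d(\omega)$, its generic point is $\red(\xi')$. We show that this property determines $\xi'$.

Write the algebra $A$ of \S\ref{par:initial} as $F^\circ\langle x\rangle/J$, where $x$ is a tuple of variables. As $\inn_\omega(X_F)$ is irreducible and generically reduced, there is $g\in F^\circ\langle x\rangle$ such that $D=(A\otimes\td F)[1/\td g]$ is an integral domain. Let $I\subset F^\circ\langle x,y\rangle$ be the ideal generated by $J$ and $gy-1$. Then $D=\td F[x,y]/\td I$, where $\td I$ is the image of $I$.

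If $\red(\xi')$ is the generic point, then $|g(\xi')|=1$. So evaluation at $\xi'$ extends to $F\langle x,y\rangle$ by $y\mapsto1/g(\xi')$. This extension kills $I$ and embeds $D$ into the residue field of $\sH(\xi')$. Represent a nonzero class modulo $IF\langle x,y\rangle$ by a series $f$ of smallest Gauss norm, using (A4), and scale so that this norm is $1$. Then $\td f\notin\td I$, since otherwise subtracting an element of $I$ would lower the norm. Hence $|f(\xi')|=1$. Thus $\xi'$ is given by the residue norm modulo $IF\langle x,y\rangle$, which does not depend on $\xi'$.
\end{proof}

\begin{defn}\label{def:section}
For $\omega\in\multone$ we let $s_X(\omega)$ be the point $\xi$ of Proposition~\ref{prop:mult.one}. For a closed subscheme of $Y_\Delta$ we make this definition on each orbit.
\end{defn}

By Propositions~\ref{prop:shilov.rank} and~\ref{prop:rank.shilov}, $s_X(\omega)$ is the only Shilov boundary point of $X_\omega$ at which $X_\omega$ has dimension $d(\omega)$. So $s_X$ is the section defined in \cite[Definition~8.4]{GRW}.

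\section{Proper intersection with orbits}\label{sec:proper}

We now prove the main theorem. First we record how continuity follows once the skeleton is closed.

\begin{lem}\label{lem:closed.cont}
Let $X\subset Y_\Delta$ be a closed subscheme whose intersection with each orbit is empty or equidimensional. If $\STrop(X)$ is closed in $X^\an$, then $s_X$ is continuous.
\end{lem}

\begin{proof}
Let $W=\multone$. For $\omega\in W$ the fiber $X_\omega$ has pure dimension $d(\omega)$, so $B(X_\omega)=\{s_X(\omega)\}$. The map $\trop\colon\STrop(X)\to\Trop(X)$ is closed. Its restriction over $W$ is therefore a closed bijection $\STrop(X)\cap\trop^{-1}(W)\to W$, and $s_X$ is its inverse.
\end{proof}

\begin{thm}\label{thm:main}
Let $X\subset Y_\Delta$ be a closed subscheme in which $X\cap T$ is dense and of pure dimension $d$. If every nonempty intersection $X\cap O(\sigma)$ has dimension $d-\dim(\sigma)$, then $\STrop(X)$ is closed in $X^\an$ and $s_X\colon\multone\to X^\an$ is continuous.
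\end{thm}

\begin{proof}
The scheme $X$ has pure dimension $d$. By \S\ref{par:toric}, $X\cap O(\sigma)$ is a fiber of a morphism from $X\cap Y_\sigma$ to a variety of dimension $\dim(\sigma)$. All its components therefore have dimension at least $d-\dim(\sigma)$, and by hypothesis equality holds.

Let $\xi\in(X\cap O(\sigma))^\an$ be in the closure of $\STrop(X)$. Any point $\eta$ of $\STrop(X)$ in the open neighborhood $Y_\sigma^\an$ of $\xi$ lies in $O(\tau)^\an$ for some $\tau\prec\sigma$. Propositions~\ref{prop:rank}(2) and~\ref{prop:shilov.rank} give
\[ r_\sigma(\eta)+\dim(\sigma)\geq r_\tau(\eta)+\dim(\tau)=d. \]
By Proposition~\ref{prop:rank}(1) we get $r_\sigma(\xi)\geq d-\dim(\sigma)=d(\trop(\xi))$. Hence $\xi\in\STrop(X)$ by Proposition~\ref{prop:rank.shilov}. So $\STrop(X)$ is closed, and Lemma~\ref{lem:closed.cont} applies.
\end{proof}

\begin{eg}
The rank also explains the discontinuity found in \cite[Example~4.9]{GRW}. Let $X\subset\mathbf{A}^3$ be the surface $(x_1-1)x_2+x_3=0$, and let $O(\sigma)=\{x_1\neq0,\ x_2=x_3=0\}$. The characters from $M(\sigma)$ are the powers of $x_1$. The estimate above gives only $r_\sigma\geq2-2=0$. This value is attained over $(0,s,2s)$ for $s>0$, where $|x_1-1|=e^{-s}<1$. But $X$ contains the one-dimensional orbit $O(\sigma)$, so the Shilov boundary point over the limit $(0,\infty,\infty)$ has $r_\sigma=1$, and there $|x_1-1|=1$.
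\end{eg}

\section{Limit points and polyhedral criteria}\label{sec:limit}

In this section $X$ is any closed subscheme of $Y_\Delta$. Without proper intersection, the bound of Proposition~\ref{prop:rank}(2) may be too weak. We replace it by the following one.

\begin{lem}\label{lem:polyhedral}
Let $\tau\prec\sigma$, let $\xi\in(X\cap O(\tau))^\an$, and let $\xi'$ be a preimage of $\xi$ over a field $K'$ as in \S\ref{par:initial}. Then $r_\sigma(\xi)\geq\dim\pi_\sigma(Q)$ for every polyhedron $Q\subset\Trop(Z(\xi'))$.
\end{lem}

\begin{proof}
The inclusion $M(\sigma)\subset M(\tau)$ defines a homomorphism $O(\tau)_{\td K'}\to O(\sigma)_{\td K'}$. Let $Z_\sigma$ be the closure of the image of $Z(\xi')$. Some $\dim Z_\sigma$ characters from $M(\sigma)$ are algebraically independent on $Z(\xi')$, so $r_\sigma(\xi)\geq\dim Z_\sigma$ by Lemma~\ref{lem:bounds}(2). On the other hand $\pi_\sigma(Q)$ lies in $\Trop(Z_\sigma)$, which has dimension $\dim Z_\sigma$.
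\end{proof}

Following \cite[Definition~5.9]{GRW}, a polyhedron $P\subset\Trop(X)\cap N_\R$ is \emph{relevant} for $\xi\in B(X_\omega)$ if $\omega\in P\subset\omega+\Trop(Z(\xi'))$ for some Shilov boundary point $\xi'$ of $(X_{K'})_\omega$ over $\xi$. The next result is \cite[Theorem~6.1]{GRW}, without the assumptions that $X\cap T$ is equidimensional and that $P$ has the same dimension.

\begin{thm}\label{thm:limit}
Let $\xi_i\in\STrop(X)\cap T^\an$ converge to $\xi\in(X\cap O(\sigma))^\an$, and put $\omega=\trop(\xi)$. If a polyhedron $P$ is relevant for every $\xi_i$ and $\dim\pi_\sigma(P)=d(\omega)$, then $\xi\in\STrop(X)$ and $\dim_\xi(X_\omega)=d(\omega)$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:polyhedral} gives $r_\sigma(\xi_i)\geq d(\omega)$. By Proposition~\ref{prop:rank}(1) the same holds for $\xi$, and Proposition~\ref{prop:rank.shilov} applies.
\end{proof}

We turn to the sequential criterion \cite[Theorem~8.12]{GRW}.

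\begin{thm}\label{thm:sequential}
Let $P\subset\Trop(X)\cap N_\R$ be a polyhedron, and let $\omega_i\in P$ be points of multiplicity one tending to a point $\omega\in\Trop(X)\cap N_\R(\sigma)$ of multiplicity one. If $\dim\pi_\sigma(P)=d(\omega)$, then $s_X(\omega_i)\to s_X(\omega)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:mult.one} and \eqref{eq:cone}, the point $s_X(\omega_i)$ has a preimage $\xi_i'$ with
\[ \Trop(Z(\xi_i'))=\LC_{\omega_i}(\Trop(X))\supset P-\omega_i. \]
By Lemma~\ref{lem:polyhedral}, every $s_X(\omega_i)$ lies in the closed subset
\[ S=\{\eta\in(X\cap Y_\sigma)^\an\mid r_\sigma(\eta)\geq d(\omega)\} \]
of $Y_\sigma^\an$. By definition of $s_X$ we have $S\cap X_\omega=\{s_X(\omega)\}$. If $U$ is an open neighborhood of $s_X(\omega)$, then $\trop(S\setminus U)$ is thus a closed subset of $\barN\sigma$ which misses $\omega$. It misses $\omega_i$ for large $i$, and for these $i$ we have $s_X(\omega_i)\in U$.
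\end{proof}

Finally we prove \cite[Theorem~6.3]{GRW}, together with its consequence for the section.

\begin{thm}\label{thm:equidim}
Suppose that each $X\cap O(\sigma)$ is empty or of pure dimension $d_\sigma$. For all $\tau\prec\sigma$, suppose that $\Trop(X)\cap N_\R(\tau)$ is a finite union of polyhedra $P$ such that $\dim\pi_\sigma(P)=d_\sigma$ whenever $\dim P=d_\tau$ and the closure of $P$ meets $N_\R(\sigma)$. Then $\STrop(X)$ is closed and $s_X$ is continuous.
\end{thm}

\begin{proof}
Let $\xi\in(X\cap O(\sigma))^\an$ be in the closure of $\STrop(X)$. Then it is in the closure of $\STrop(X)\cap O(\tau)^\an$ for some $\tau\prec\sigma$. Let $\eta$ be a point of this set, and put $\nu=\trop(\eta)$. If $\eta$ is close enough to $\xi$, then every one of the given polyhedra that contains $\nu$ has $\trop(\xi)$ in its closure.

By Proposition~\ref{prop:shilov.rank}, $\eta$ has a preimage $\eta'$ with $\dim Z(\eta')=d_\tau$. By \eqref{eq:cone}, the cones $\LC_\nu(P)$ with $\nu\in P$ cover $\Trop(Z(\eta'))$. So one of them contains a $d_\tau$-dimensional polyhedron $Q\subset\Trop(Z(\eta'))$. As $\dim P\leq d_\tau$, the affine hulls of $P$ and $Q$ are translates of each other. Lemma~\ref{lem:polyhedral} gives
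\[ r_\sigma(\eta)\geq\dim\pi_\sigma(Q)=\dim\pi_\sigma(P)=d_\sigma. \]
Hence $\xi\in\STrop(X)$ by Propositions~\ref{prop:rank}(1) and~\ref{prop:rank.shilov}. Continuity follows from Lemma~\ref{lem:closed.cont}.
\end{proof}

\begin{rem}
The hypothesis can be stated with recession cones, as in \cite{GRW}. Indeed, the closure of a polyhedron $P\subset N_\R$ meets $N_\R(\tau)$ if and only if the recession cone of $P$ meets the relative interior of $\tau$, and the intersection is then $\pi_\tau(P)$ \cite[Lemma~3.9]{OR}.

Suppose in addition that $X\cap T$ is dense in $X$. Then $\Trop(X)\cap N_\R$ is dense in $\Trop(X)$ \cite[Lemma~3.1.1]{OP}. So if $\Trop(X)\cap N_\R$ is a finite union of $d_0$-dimensional polyhedra $P$ which satisfy the hypothesis for every $\sigma$, then the nonempty sets $\overline P\cap N_\R(\tau)=\pi_\tau(P)$ cover $\Trop(X)\cap N_\R(\tau)$ and satisfy the hypothesis for all $\tau\prec\sigma$. Thus Theorem~\ref{thm:equidim} also contains \cite[Theorem~8.14]{GRW}.
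\end{rem}

\end{document}
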